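\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\br}[2]{\langle #1|#2\rangle}
\newcommand{\ev}[2]{\langle #1|#2|#1\rangle}

\begin{document}
\title{Contexts and Modalities: Born's formula from any set of contexts of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Contexts, Systems and Modalities approach obtains Born's formula from Gleason's theorem, and so assumes that every orthonormal basis is a possible context. We show that far fewer contexts suffice. For $N\ge4$ outcomes, probabilities that are normalized on any set of contexts of positive measure equal, on countably many pieces of it, a Born expression plus constants. The set may have empty interior, and the probabilities are not assumed continuous or even measurable. On a connected open set, and for all $N\ge3$, there is a single piece. On such a set, either a deterministic assignment exists or Born's formula is forced, and an arbitrarily thin neighbourhood of one loop of contexts is enough to force it.
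\end{abstract}
\maketitle

\section{Historical background}

Why is quantum mechanics probabilistic, and why do its probabilities obey Born's formula? Auff\`eves and Grangier \cite{AG} address both questions with their ontology of Contexts, Systems and Modalities (CSM). A context is a setting of the apparatus, a modality is a certain and repeatable result within a context, and every context offers the same number $N$ of mutually exclusive modalities. From this quantization they argue that a change of context must be described by probabilities. They then attach a rank-one projector to each modality, and obtain Born's formula from Gleason's theorem \cite{Gleason}.

The last step needs a premise that quantization does not supply: every orthonormal basis must be a context. An apparatus has a limited range, however, and the settings on which a probability rule is consistent need not form a regular set. So how many contexts does Born's formula require? We show that any set of positive measure fixes the form of the probabilities. For connected open sets we also determine exactly when the two conclusions of \cite{AG} hold, and find that they are equivalent.

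Section II reviews earlier derivations, and Sec.~III states the main results. They are proved in Secs.~IV to VII and applied to CSM in Sec.~VIII. The Annex treats $N=3$.

\section{Usual derivations}

Gleason's theorem says that, in dimension $N\ge3$, a nonnegative function of rays that sums to one on every orthonormal basis has the form $\ev{x}{\rho}$. Its difficult part is to prove continuity rather than assume it \cite{Gleason,CKM}. The later CSM derivations \cite{AG2,AG3} clarify its hypotheses, as does the recent analysis of context independence in \cite{Rubin}, but they still use all bases. Wallach \cite{Wallach} restricts the theorem to the unentangled bases of a composite system, all of which are needed in his statement. Finite sets of bases give approximate statements, or exclude given discrete values \cite{Pitowsky,Ramanathan}.

The closest result is due to Montina and Wolf \cite{MW}. They assume normalization only on a connected \emph{open} set of measurements, and obtain a Born expression plus constants. Their proof is by differentiation, so they also assume that the probability is a \emph{distribution}, for instance a locally integrable function.

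We remove both of these hypotheses for complete measurements. Differentiation is then unavailable at the outset, because the function may be nonmeasurable and the set may be nowhere dense. We replace it with an exact identity between eight contexts.

\section{Contexts, modalities, and assignments}

We keep the projector postulate of \cite{AG}. A modality is a ray of $\mathbb C^N$, written as a unit vector. A context is a list of rays $(x_1,\dots,x_N)=(ge_1,\dots,ge_N)$, where $g\in U(N)$ and $(e_i)$ is the standard basis. We identify a set of contexts with the corresponding set $S\subset U(N)$, and write $|S|$ for its normalized Haar measure.

An {\bf assignment} on $S$ is a list of bounded real functions $f_1,\dots,f_N$ of a ray such that
\begin{equation}\label{norm}
f_1(x_1)+\dots+f_N(x_N)=1
\end{equation}
for every context in $S$. In CSM all the $f_i$ equal the conditional probability of $x$, given an initial modality. Letting them depend on the label $i$ only strengthens the results.

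Born expressions and constants obviously give solutions of (\ref{norm}). {\bf On a set of contexts of positive measure, there is essentially nothing else.}

To say when one operator suffices, call $S$ {\bf linked} if it does not split into two parts that share no modalities. Precisely, there must be no partition $S=S'\cup S''$ into sets of positive measure, together with measurable sets of rays $Y_i$, such that for every $i$ one has $x_i\in Y_i$ almost everywhere on $S'$ and $x_i\notin Y_i$ almost everywhere on $S''$.

\begin{theorem}\label{T1}
Let $N\ge4$, and let $(f_i)$ be an assignment on a measurable set $S$. Up to a null set, $S$ is a countable disjoint union of measurable sets $S_m$ on which
\begin{equation}\label{form}
f_i(x_i)=\ev{x_i}{A_m}+c_{mi},\qquad i=1,\dots,N,
\end{equation}
with $A_m$ Hermitian and traceless, and $\sum_ic_{mi}=1$. If $S$ is linked, $A_m$ does not depend on $m$.
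\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge3$, and let $(f_i)$ be an assignment on a connected open set $S$. Then $f_i(x_i)=\ev{x_i}{A}+c_i$ for every context in $S$, with one Hermitian $A$ and constants $c_i$. If $N\ge4$ and (\ref{norm}) holds only almost everywhere in $S$, this formula holds almost everywhere.
\end{theorem}

Taking $S=U(N)$ and equal nonnegative $f_i$ gives back Gleason's theorem for $\mathbb C^N$, which the proofs do not use.

\section{Relations valid in most contexts}

In Secs.~IV to VI we have $N\ge4$, and $S$ is a compact subset of $U(N)$ with $|S|>0$. Subtracting $1/N$ from each $f_i$ replaces the right side of (\ref{norm}) by zero.

We first make the linear relations between values of $f_i$ measurable, although $f_i$ may not be. Let $\mathcal Y$ be the disjoint union of $N$ copies of the space of rays. Let $E$ be the quotient of the real Banach space $\ell^1(\mathcal Y)$ by the closed span of the vectors $r_g=\sum_i\delta_{(i,ge_i)}$, $g\in S$. Write $\phi_i(x)\in E$ for the class of $\delta_{(i,x)}$. Then $\|\phi_i\|\le1$ and
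\begin{equation}\label{univ}
\textstyle\sum_i\phi_i(ge_i)=0\qquad(g\in S).
\end{equation}
Every bounded real solution is $f_i=L\circ\phi_i$ for a continuous linear form $L$ on $E$. It therefore obeys every linear relation that $\phi_i$ obeys.

\begin{lemma}\label{borel}
For fixed $i$ and $n$, the set of real weights $w_k$ and rays $v_k$ with $\sum_{k=1}^nw_k\phi_i(v_k)=0$ is Borel.
\end{lemma}

\begin{proof}
The relation means that for every integer $q\ge1$ there are $m$, elements $g_1,\dots,g_m\in S$ and reals $|a_j|\le m$ with
$$\Big\|\sum_kw_k\delta_{(i,v_k)}-\sum_ja_jr_{g_j}\Big\|_1\le1/q.$$
This norm is a supremum over continuous test functions, so it is lower semicontinuous in all the variables. As $S^m\times[-m,m]^m$ is compact, the existence of $(g_j,a_j)$ is a closed condition on $(w_k,v_k)$ for each $q$ and $m$.
\end{proof}

This lemma justifies the uses of Fubini's theorem below. Now fix $\delta>0$, put $U_\delta=\{h:\|h-1\|<\delta\}$, and define
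$$\tau=\sup_{h\in U_\delta}\big|\{g\in S:gh\notin S\}\big|.$$
Translations are continuous in $L^1$, so $\tau\to0$ as $\delta\to0$.

For a unit vector $v$, let $[v]$ be the function $g\mapsto\phi_1(gv)$ on $S$. For linear combinations of such functions, we write
$$X\approx Y\quad\text{if}\quad\big|\{g\in S:X(g)\ne Y(g)\}\big|\le\kappa\tau.$$
Here $\kappa$ may grow from one step to the next, but {\bf it depends only on $N$}, never on $\delta$, on the vectors or on the coefficients. The words ``near'' and ``small'' refer to thresholds that may depend on $\delta$.

Two rules follow. A bounded number of relations can be combined with arbitrary real coefficients. Also, if $u\in U_\delta$, each $[v]$ in a relation can be replaced by $[uv]$, which enlarges the exceptional set by at most $\tau$.

The first rule does not let us pass from additivity to linearity by the usual repeated subdivision. We use instead the majority argument of Blum, Luby and Rubinfeld \cite{BLR}; see also de Bruijn's treatment of almost additive functions \cite{dB}.

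\begin{lemma}\label{cauchy}
Let $X(s)$, $|s|\le1$, be a finite combination of functions $[v]$, with fixed coefficients and vectors depending continuously on $s$. If $X(s+s')\approx X(s)+X(s')$ whenever all three are defined, then $X(s)\approx sX(1)$.
\end{lemma}

\begin{proof}
Since $X(-s)\approx-X(s)$, we may take $0\le s<1$. Regard $Y(s)=X(s)-sX(1)$ as a function on $\mathbb R/\mathbb Z$. Using $X(s-1)\approx X(s)-X(1)$, we get $Y(r+r')\approx Y(r)+Y(r')$ on this circle.

Fix $s$. By Fubini's theorem and Markov's inequality, two statements hold at all $g$ outside a set of measure $\kappa\tau$:
\begin{itemize}
\item $Y(r+r')=Y(r)+Y(r')$ for more than $9/10$ of the pairs $(r,r')$;
\item $Y(s+r)=Y(s)+Y(r)$ for more than half of the $r$.
\end{itemize}
Evaluate everything at such a $g$. For every $t$, both $Y(t+r)+Y(r')$ and $Y(t+r')+Y(r)$ equal $Y(t+r+r')$ for more than $8/10$ of the pairs. So there is a value $Z(t)$ such that $Y(t+r)-Y(r)=Z(t)$ for more than $8/10$ of the $r$.

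Three sets of this size intersect, which gives $Z(t+t')=Z(t)+Z(t')$. Since $Z$ is bounded and $nZ(t)=Z(nt)$, it vanishes. The second statement then gives $Y(s)=Z(s)=0$ at $g$.
\end{proof}

\section{Eight contexts}

For a unit vector $b$, let $u_b(t)=1+(e^{it}-1)|b\rangle\langle b|$ be the phase shift along $b$. If $v$ and $v+p$ are unit vectors and $p\neq0$, then $v+p=u_b(t)v$ with $b=p/|p|$ and $|p|=|e^{it}-1|\,|\br{b}{v}|$. By the \emph{direction} of $p$ we mean its complex line.

Consider the orthonormal vectors
\begin{align*}
b_1^\circ&=(2,0,4,-1,0,\dots)/\sqrt{21},\\
b_2^\circ&=(2,-1,0,4,0,\dots)/\sqrt{21},\\
b_3^\circ&=(2,4,-1,0,0,\dots)/\sqrt{21}.
\end{align*}
Each has a nonzero component along $e_1$, and $b_k^\circ\perp e_{k+1}$.

\begin{lemma}\label{box}
Let $v$ be a unit vector near $e_1$. Let $p_1,p_2,p_3$ be small and mutually orthogonal, with directions near those of $b_1^\circ,b_2^\circ,b_3^\circ$ and with $|v+p_k|=1$. Then
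\begin{equation}\label{sorkin}
\sum_{I\subset\{1,2,3\}}(-1)^{|I|}\Big[v+\sum_{k\in I}p_k\Big]\approx0.
\end{equation}
\end{lemma}

\begin{proof}
Write $v+p_k=u_{b_k}(t_k)v$, with $b_k$ near $b_k^\circ$ and $t_k$ small. We look for a unitary $h$ near $1$ with
$$he_1=v,\quad he_{k+1}\perp b_k\ (k\le3),\quad he_i\perp b_1\ (i>4).$$
At $v=e_1$, $b_k=b_k^\circ$, the identity is a solution. Perturb it by an anti-Hermitian $X$ with $Xe_1=0$, and put $(\xi,\eta,\zeta)=(X_{32},X_{43},X_{24})$. Up to the factor $1/\sqrt{21}$, the derivatives of the scalar products that must vanish are
$$4\xi+\bar\zeta,\quad4\eta+\bar\xi,\quad4\zeta+\bar\eta,\quad4X_{3i}-X_{4i}\ (i>4).$$
The first three define an invertible real-linear map, namely four times the identity plus an isometry. The others are adjusted freely with $X_{3i}$. The implicit function theorem therefore provides $h$ for all nearby $v$ and $b_k$.

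Let $u_I=\prod_{k\in I}u_{b_k}(t_k)$. The factors commute, and $u_Ih\in U_\delta$. Outside a set of $g\in S$ of measure $8\tau$, all eight contexts $gu_Ih$ lie in $S$. Take the alternating sum of their equations (\ref{univ}). For $i\ge2$, the vector $he_i$ is fixed by one of the three phase shifts, so the terms with $\phi_i$ cancel in pairs. The terms with $\phi_1$ give (\ref{sorkin}).
\end{proof}

Equation (\ref{sorkin}) is a phase version of the absence of third-order interference, in Sorkin's sense \cite{Sorkin}. Here it follows from normalization alone. We now deduce that first differences are affine.

Fix $b$ near $b_1^\circ$. Let $\Sigma$ be the unit sphere of $b^\perp$, and let $a_*\in\Sigma$ be the normalized projection of $e_1$. For complex $\zeta,\zeta'$ of equal modulus near $\br{b}{e_1}$, put $R=\sqrt{1-|\zeta|^2}$ and
$$\Gamma(a)=[\zeta'b+Ra]-[\zeta b+Ra],\qquad a\in\Sigma.$$

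\begin{lemma}\label{affine}
There is a neighbourhood of $a_*$ in $\Sigma$, independent of $\zeta$ and $\zeta'$, with the following property. For at most six points $a_j$ in it and real weights with $\sum w_j=0$ and $\sum w_ja_j=0$, we have $\sum w_j\Gamma(a_j)\approx0$.
\end{lemma}

\begin{proof}
Choose orthonormal $b_2,b_3\in b^\perp$ near $b_2^\circ,b_3^\circ$. Lemma~\ref{box}, with sides $(\zeta'-\zeta)b$, $Rp$ and $Rq$, gives
\begin{equation}\label{rect}
\Gamma(a+q+p)-\Gamma(a+q)\approx\Gamma(a+p)-\Gamma(a).
\end{equation}
This holds whenever $a,a+p,a+q\in\Sigma$ are near $a_*$, and $p\perp q$ have directions near $b_2$ and $b_3$.

\emph{Step 1: chords.} Call $(a,a+p)$ a chord if both points lie in $\Sigma$ within a distance $\epsilon$ of $a_*$, and $p\ne0$ has direction within $\epsilon$ of $b_2$. Its \emph{type} is $z=(p,\mathrm{Im}\br{a}{p})$. Since $\mathrm{Re}\br{a}{p}=-|p|^2/2$, the type determines $\br{a}{p}$. We claim that for small $\epsilon$ the increment of $\Gamma$ along a chord depends, up to $\approx$, only on its type.

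Let $(a,a+p)$ and $(a',a'+p)$ have the same type, so that $a-a'\perp p$. Let $c$ be the normalized projection of $b_3$ on $p^\perp$. Put $a''=u_c(\theta_0)a$, with a small $\theta_0\ne0$ chosen before $\epsilon$. The vector $a''-a$ has direction $c$, and its length stays bounded below as $\epsilon\to0$. Hence $a''-a'$ also has direction near $b_3$, and both vectors are orthogonal to $p$. By (\ref{rect}), both increments are $\approx\Gamma(a''+p)-\Gamma(a'')$. We denote the increment by $\psi(z)$.

\emph{Step 2: triangles.} If the first two sides of a triangle have types $z=(p,\lambda)$ and $z'=(p',\lambda')$, the third has type
$$zz'=\big(p+p',\ \lambda+\lambda'-\mathrm{Im}\br{p}{p'}\big).$$
This is the law of a Heisenberg group. Choose linearly independent $a_0,a_*,a_2\in\Sigma$ such that $(a_0,a_*)$, $(a_*,a_2)$ and $(a_0,a_2)$ are chords. To find them, take $a_0$ and $a_2$ on the circle $u_{b_2}(\theta)a_*$ and perturb them slightly, using $\dim b^\perp\ge3$. Let $z_0,z_0'$ be the types of the first two chords.

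Every pair $(z,z')$ near $(z_0,z_0')$ is realized by a nearby triangle, which can be chosen continuously. Indeed, the types prescribe $\br{a}{p}$ and $\br{a}{p'}$ for the first vertex $a$, and hence its component in the span of $p,p'$. The orthogonal component is nonzero for $a_0$, so it can be adjusted to give $|a|=1$. Therefore
$$\psi(zz')\approx\psi(z)+\psi(z').$$

\emph{Step 3: additivity.} For $y$ near the neutral element, put $\chi(y)=\psi(z_0')-\psi(y^{-1}z_0')$, using these continuously chosen chords. Since $(zy)(y^{-1}z_0')=zz_0'$, Step 2 gives
$$\psi(zy)-\psi(z)\approx\chi(y)$$
for $z$ near $z_0$. It follows that $\chi(yy')\approx\chi(y)+\chi(y')$.

Every small central element $(0,\lambda)$ is the commutator of two small elements, so $\chi(0,\lambda)\approx0$. Thus $\chi(p,\lambda)\approx\chi(p,0)$, which we write $\chi(p)$, and $\chi(p+p')\approx\chi(p)+\chi(p')$. Lemma~\ref{cauchy} gives $\chi(sp)\approx s\chi(p)$ for $|s|\le1$.

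For $a$ near $a_*$, the chord $(a_0,a)$ has type $z_0y$, where the first component of $y$ is $a-a_*$. Hence
$$\Gamma(a)\approx\Gamma(a_*)+\chi(a-a_*).$$
Rescale the weights so that $|w_j|\le1/6$. Then $\sum w_j\Gamma(a_j)\approx\chi\big(\sum w_j(a_j-a_*)\big)=\chi(0)=0$. All the neighbourhoods were chosen without reference to $\zeta$ and $\zeta'$.
\end{proof}

\section{Analyticity}

We next obtain interpolation formulas, first along circles and then on a neighbourhood of $e_1$.

\begin{lemma}\label{circle}
Fix $b$ near $b_1^\circ$. For every small $\eta>0$ there are analytic functions $\ell_0,\dots,\ell_3$ such that, for $v$ near $e_1$ and $|\theta|\le\eta$,
$$[u_b(\theta)v]\approx\sum_{j=0}^3\ell_j(\theta)\,[u_b(j\eta/3)v].$$
\end{lemma}

\begin{proof}
Write $v=\zeta b+Ra$ with $a\in\Sigma$, and put $\Phi(\theta)=[u_b(\theta)v]$. A global phase is irrelevant, so $\Phi(\theta+t)-\Phi(\theta)=\Gamma(e^{-i\theta}a)$, with $\zeta'=e^{it}\zeta$. For small angles, Lemma~\ref{affine} gives
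\begin{equation}\label{shift}
\textstyle\sum_jw_j\Phi(\theta_j+t)\approx\sum_jw_j\Phi(\theta_j)
\end{equation}
whenever there are at most six terms and $\sum w_j=\sum w_je^{i\theta_j}=0$. Define
$$\Psi(\theta)=\frac{\Phi(\theta+\eta)+\Phi(\theta-\eta)-2\cos\eta\;\Phi(\theta)}{2-2\cos\eta}.$$
These three weights sum to one and annihilate $e^{i\theta}$. So (\ref{shift}) applies to $\Psi(\theta')-\Psi(0)$, and gives
$$\Psi(\theta+\theta')-\Psi(\theta)\approx\Psi(\theta')-\Psi(0).$$
By Lemma~\ref{cauchy}, $\Psi(\theta)\approx\Psi(0)+(\theta/\eta)\big(\Psi(\eta)-\Psi(0)\big)$ for $|\theta|\le\eta$.

Now let five weights, at points $|\theta_j|\le\eta$, annihilate the functions $1,\theta,\cos\theta,\sin\theta$. Using (\ref{shift}) with $t=\pm\eta$, we get
$$\textstyle\sum_jw_j\Phi(\theta_j)\approx\sum_jw_j\Psi(\theta_j)\approx0.$$
By Rolle's theorem, a nonzero combination of these four functions has at most three zeros in $[-\eta,\eta]$. Interpolation by them at the nodes $j\eta/3$ is therefore unique. Its cardinal functions are the required $\ell_j$.
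\end{proof}

Write $b=(e_1+\beta)/\sqrt{1+|\beta|^2}$ with $\beta\perp e_1$. In the space of rays, the curve $u_b(\theta)e_1$ has initial velocity $i\beta/(1+|\beta|^2)$. Lemma~\ref{circle} applies to an open set of $\beta$, which contains a real basis of $e_1^\perp$. So we can choose $d=2N-2$ vectors $b^1,\dots,b^d$ such that
$$x(\theta)=u_{b^1}(\theta_1)\cdots u_{b^d}(\theta_d)\,e_1$$
is an analytic chart around the ray $e_1$.

Apply Lemma~\ref{circle} to each variable in turn, using the second rule of Sec.~IV for the factors on its left. The same argument works for every label $i$. We obtain a neighbourhood $W_i$ of the ray $e_i$, nodes $x_{im}$ and analytic functions $w_{im}$ on $W_i$ with this property: for each $x\in W_i$,
\begin{equation}\label{interp}
\phi_i(gx)=\sum_{m=1}^{4^d}w_{im}(x)\,\phi_i(gx_{im})
\end{equation}
for all $g\in S$ outside a set of measure $\kappa\tau$.

\section{Born's formula}

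The next lemma is essentially the result of Montina and Wolf \cite{MW}. We include a proof by commutators for completeness.

\begin{lemma}\label{diff}
Let $N\ge3$, and let $V\subset U(N)$ be open and connected. Suppose that the real functions $F_i(h)=f_i(he_i)$ are locally integrable on $V$, and that their sum is almost everywhere constant. Then $F_i(h)=\ev{he_i}{A}+c_i$ almost everywhere, with $A$ Hermitian.
\end{lemma}

\begin{proof}
For a complex matrix $X$, let $D_X$ be the corresponding complexified left-invariant vector field, acting on distributions. Write $D_{kl}$ when $X=|e_k\rangle\langle e_l|$, so that
$$[D_{kl},D_{pq}]=\delta_{lp}D_{kq}-\delta_{qk}D_{pl}.$$
We have $D_{kl}F_j=0$ if $k=l$ or if $j\notin\{k,l\}$. For $i\ne j$ we may thus define $M_{ji}=D_{ij}F_j=-D_{ij}F_i$. We claim that $M$ can be completed with a traceless diagonal so that
\begin{equation}\label{DM}
D_{kl}M_{ji}=\delta_{li}M_{jk}-\delta_{jk}M_{li}\qquad(i\ne j).
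\end{equation}
If $j\notin\{k,l\}$, the left side is $[D_{kl},D_{ij}]F_j$. If $i\notin\{k,l\}$, it is $-[D_{kl},D_{ij}]F_i$. Both cases give (\ref{DM}).

For the two remaining cases, take a third index $n$. From $D_{ij}=[D_{in},D_{nj}]$ we get $D_{ij}M_{ji}=0$. From $D_{ji}=[D_{jn},D_{ni}]$ we see that $K_{ji}=D_{ji}M_{ji}$ obeys $K_{ji}=K_{jn}+K_{ni}$ for all distinct $i,j,n$. Hence $K_{ji}=M_{jj}-M_{ii}$ for a unique traceless diagonal, which proves the claim.

By (\ref{DM}), $B_X=D_XM+[X,M]$ is diagonal and traceless. Also $D_X(hMh^\dagger)=hB_Xh^\dagger$. Apply $[D_X,D_Y]=D_{[X,Y]}$ to $hMh^\dagger$, conjugate back and take off-diagonal parts. This gives $[X,B_Y]=[Y,B_X]$.

When $X$ and $Y$ are distinct matrix units, the left side is a multiple of $X$ and the right side is a multiple of $Y$, so both vanish. Thus $B_Y$ is scalar, and hence zero. So $hMh^\dagger$ is a constant matrix $A$, and every $D_{kl}$ annihilates $F_j-(h^\dagger Ah)_{jj}$. This difference is constant, and taking real parts makes $A$ Hermitian.
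\end{proof}

\emph{Proof of Theorem~\ref{T1}.} Suppose $|S|>0$, and replace $S$ by a compact subset of positive measure. Since $\kappa$ is independent of $\delta$, we can choose $\delta$ with $(N\kappa+1)\tau<|S|/2$. Let $V\subset U_\delta$ be a connected open neighbourhood of $1$ with $Ve_i\subset W_i$ for all $i$.

For each $h\in V$, at least half of the $g\in S$ satisfy both $gh\in S$ and the $N$ formulas (\ref{interp}) at $x=he_i$. By Fubini's theorem, one fixed $g$ satisfies these conditions for all $h$ in a set $H\subset V$ of positive measure. Define the analytic functions
$$\tilde f_i(x)=\sum_mw_{im}(x)\,f_i(gx_{im}).$$
For $h\in H$ we have $f_i(ghe_i)=\tilde f_i(he_i)$. So the analytic function $\sum_i\tilde f_i(he_i)$ vanishes on $H$, and therefore on all of $V$. Lemma~\ref{diff} now gives the form (\ref{form}) on $gH\subset S$, once the constant $1/N$ is restored and the trace is absorbed into the constants.

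Return to the original $S$, and take a maximal disjoint family of such pieces of positive measure. It is countable. Its complement in $S$ is null, since otherwise it would contain another piece.

Finally, let $A$ be one of the operators $A_m$, and let $S'$ be the union of the pieces that carry it. Let $Y_i$ be the set of rays $x$ such that $S'$ has positive measure within the family of contexts with $x_i=x$. Then $x_i\in Y_i$ almost everywhere on $S'$.

Suppose a ray $x\in Y_i$ also occurs, with label $i$, in a piece where $A_m\ne A$. Then $\ev{x}{(A-A_m)}$ takes one of countably many values. As $A-A_m$ is not scalar, such rays form a null set. So $x_i\notin Y_i$ almost everywhere on $S\setminus S'$. If $S$ is linked, $S\setminus S'$ must be null. \hfill$\square$

\smallskip
\emph{Proof of Theorem~\ref{T2}.} For $N=3$, the Annex shows that the functions $f_i(he_i)$ are continuous on $S$, and Lemma~\ref{diff} concludes. For $N\ge4$, Theorem~\ref{T1} shows that they are measurable, even if (\ref{norm}) holds only almost everywhere. Lemma~\ref{diff} then gives the formula almost everywhere.

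It remains to remove the exceptional set when (\ref{norm}) holds throughout $S$. The remainders $\rho_i(x)=f_i(x)-\ev{x}{A}-c_i$ sum to zero on every context of $S$. On the rays concerned, they vanish outside a null set $\mathcal N$.

Fix a context of $S$, with ray $x$ at label $i$. Draw a uniformly random context with $x_i=x$. For each $j\ne i$, draw a second one that keeps the ray $x_j$ at label $j$. Any other ray $z$ of this second context is uniform in $x_j^\perp$, which contains $x$. Thus $|\br{x}{z}|^2$ has a density. The law of $z$ is also invariant under the unitaries fixing $x$, so it is absolutely continuous.

With positive probability, all these contexts lie in $S$ and all these rays $z$ avoid $\mathcal N$. Then $\rho_j(x_j)=0$ for every $j\ne i$, and hence $\rho_i(x)=0$. \hfill$\square$

\section{Probabilities}

We now return to the question of \cite{AG}: given an initial modality $x_0$, what is the probability $P(x)$ of a modality $x$ in another context?

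Let $\mathcal C$ be a connected open set of unordered contexts, containing a context $C_0\ni x_0$. Let $\mathcal M$ be the set of their modalities, and let $\mathcal M_0$ be the connected component of $x_0$ in $\mathcal M$. We require only that $P:\mathcal M\to[0,1]$ sums to one on each context of $\mathcal C$, and that $P(x_0)=1$.

\begin{theorem}\label{T3}
Let $N\ge3$.

(a) If $\mathcal M_0$ contains a second modality of $C_0$, the only solution is $P(x)=|\br{x_0}{x}|^2$.

(b) Otherwise $\mathcal M_0$ contains exactly one modality of each context, and every solution is
$$P(x)=\lambda\,|\br{x_0}{x}|^2+(1-\lambda)\,\mathbf 1_{\mathcal M_0}(x)$$
for some $\lambda\ge0$. Every $\lambda\in[0,1]$ gives a solution.
\end{theorem}

\begin{proof}
Take $C_0=\{e_i\}$ and $x_0=e_1$. Let $S$ be the component of the identity in the preimage of $\mathcal C$ in $U(N)$. By path lifting, $S$ maps onto $\mathcal C$. So $\mathcal M$ is the union of the connected open sets $\mathcal M_i=Se_i$, $i=1,\dots,N$. Theorem~\ref{T2} gives $P(x)=\ev{x}{A}+c_i$ on $\mathcal M_i$.

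Since $P(e_1)=1$, the function $P$ vanishes on the rays of $e_1^\perp$ near each $e_i$, $i\ge2$. The compression of $A$ to $e_1^\perp$ is therefore scalar. Shifting $A$ by a multiple of the identity makes this compression zero, and then $c_i=0$ for $i\ge2$. Nonnegativity near $e_i$ forces $A_{i1}=0$ and $A_{11}\ge0$. Hence $A=\lambda|e_1\rangle\langle e_1|$ with $\lambda\ge0$, and $c_1=1-\lambda$.

If $\mathcal M_1$ meets some other $\mathcal M_i$, then $e_i\in\mathcal M_0$ and $c_1=c_i=0$, so $\lambda=1$. This is case (a). If it meets none, then $\mathcal M_0=\mathcal M_1$, which contains exactly one modality of each context. This is case (b).
\end{proof}

In case (b), $\lambda=0$ is a deterministic solution, and in case (a) there is none. So on a connected open set of contexts, {\bf probabilities are unavoidable exactly when Born's formula is forced}.

As an example, mix two modalities with a beam splitter:
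$$\{\cos\theta\,e_1+\sin\theta\,e_2,\ -\sin\theta\,e_1+\cos\theta\,e_2,\ e_3,\dots,e_N\}.$$
For $0\le\theta\le\pi/2$ this is a closed loop of contexts that carries $e_1$ to $e_2$. Every connected open neighbourhood of the loop falls under case (a), however small its measure. A small ball around $C_0$, on the other hand, falls under case (b).

\section{Conclusion}

We end with three remarks.

First, the main hypotheses of Theorem~\ref{T1} cannot be dropped. The function $2|\br{e_1}{x}|^4$ is normalized on a whole hypersurface of contexts, over which $x_1$ fills a set of rays with nonempty interior. It agrees with a countable family of quadratic forms only on a null set of rays. So codimension one cannot replace positive measure. Boundedness is needed because of the solutions $\alpha(\ev{x}{A})$ with $\alpha$ additive and discontinuous \cite{CKM}. The constants are needed in case (b) above, and several operators are needed when parts of $S$ share no modality.

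Second, Montina and Wolf \cite{MW} study hidden-variable models in which the outcome probabilities depend on the context only through a discrete label. They treat the set of contexts compatible with each label as open, and the probabilities as distributions. For complete measurements with $N\ge4$, Theorem~\ref{T1} applies to arbitrary measurable sets and arbitrary probabilities. Given the hidden variable and the label, every such model has the form (\ref{form}) almost everywhere.

Finally, some limits should be stated. The association of projectors with modalities remains a postulate, as in \cite{AG}, and we have treated only rank-one measurements in finite complex dimension. For $N=3$ we have proved the result for open sets only. Whether Theorem~\ref{T1} holds in that dimension is left open, since Lemmas~\ref{box} and \ref{affine} both need a fourth modality.

\section*{Annex: Continuity for three modalities}

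Let $N=3$, let $S$ be open, and let the bounded functions $f_i$ sum to zero on the contexts of $S$. We adapt Gleason's continuity argument \cite{Gleason} so that it stays near one context. By symmetry, it suffices to assume $1\in S$ and to show that $f_1$ is continuous at $e_1$. Write $o_i(x)$ for the oscillation of $f_i$ at $x$. The \emph{partner} of a ray in a plane is the ray of that plane orthogonal to it.

\emph{Propagation.} For every context in $S$ and $i\ne j$,
\begin{equation}\label{osc}
o_j(x_j)\le2\,o_i(x_i).
\end{equation}
Indeed, let $W$ be an open neighbourhood of $x_i$. Choose $y_0\ne x_j$ in the plane of $x_i,x_j$, so close to $x_j$ that its partner lies in $W$ and the rotated context lies in $S$. For $y$ near $x_j$, the partners $y',y_0'$ of $y,y_0$ in their common plane lie in $W$. The two resulting contexts lie in $S$ and share their third ray. So $f_j(y)=f_j(y_0)+f_i(y_0')-f_i(y')$, which proves (\ref{osc}).

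Fix a ray $w\ne e_1$ near $e_1$ in the plane of $e_1,e_2$. For $p$ in a small enough neighbourhood $B$ of $e_1$, the ray orthogonal to $p$ and $w$ is near $e_3$. Four uses of (\ref{osc}) give
$$o_1(e_1)\le4\,o_1(w)\le16\,o_1(p).$$

\emph{A near minimum.} Add $\Lambda(1-|\br{e_1}{x}|^2)$ to $f_1$, and subtract $\Lambda|\br{e_1}{x}|^2$ from $f_2$ and $f_3$. This changes neither the equation nor the oscillations. For large $\Lambda$, every ray at which $f_1$ is within $1$ of its infimum lies in $B$. Shift constants so that $\inf f_1=0$. Given $0<\epsilon<1$, choose $p\in B$ with $f_1(p)<\epsilon$, and a context $(p,y,z)$ in $S$.

Let $J$ be the antiunitary map with $Jp=p$, $Jy=z$ and $Jz=-y$. It sends each ray of $p^\perp$ to its partner in $p^\perp$. The functions
$$\hat f_1=f_1+f_1\circ J,\quad\hat f_2=f_2+f_3\circ J,\quad\hat f_3=f_3+f_2\circ J$$
sum to zero on the contexts near $(p,y,z)$. On $p^\perp$, the function $\hat f_2$ near $y$ and the function $\hat f_3$ near $z$ both equal $k=-f_1(p)>-\epsilon$.

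Any $z'$ near $z$ belongs to a nearby context whose second ray lies in $p^\perp$. Since $\hat f_1\ge0$, we get $\hat f_3(z')\le-k<k+2\epsilon$.

\emph{Two projections.} Label the rays near $p$ as $p+r$ with $r\in p^\perp$. Let $\Omega$ be the open set of small $r\ne0$ with direction near $y$. Suppose that $r,r'\in\Omega$ and $r'-r\perp r$. Consider the context made of $p+r$, its partner in the plane of $p,r$, and the ray $z_r$ orthogonal to that plane. Rotating it about its second ray takes $p+r$ to $p+r'$, and $z_r$ to some $z'$ near $z$. Hence
$$\hat f_1(p+r)=\hat f_1(p+r')+\hat f_3(z')-k\le\hat f_1(p+r')+2\epsilon.$$

Let $\mu$ be the infimum of $\hat f_1(p+r)$ over $\Omega$, and choose $q\in\Omega$ at which the value is below $\mu+\epsilon$. For rank-one projectors $\pi,\pi'$ of $p^\perp$ near the projector on $q$, two such steps give
$$\mu\le\hat f_1(p+\pi'\pi q)<\mu+5\epsilon.$$
The vectors $\pi'\pi q$ fill a set with nonempty interior. Indeed, if $\pi'=|e\rangle\langle e|$ with $e$ not parallel to $q$, then $\langle e|\pi|q\rangle$ is an affine function of real rank two of the Bloch vector of $\pi$. So $(\pi,\pi')\mapsto\pi'\pi q$ is a submersion on a dense set.

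Thus $\hat f_1$ has oscillation at most $5\epsilon$ at some $p+r$ with $r\in\Omega$. Applying (\ref{osc}) twice to the $\hat f_i$, through $z_r$, bounds its oscillation at $p$ by $20\epsilon$. Since $0\le f_1\le\hat f_1$ and $\hat f_1(p)<2\epsilon$, we get $o_1(p)\le22\epsilon$. Therefore $o_1(e_1)\le352\,\epsilon$ for every small $\epsilon$, and $f_1$ is continuous at $e_1$. \hfill$\square$

\end{document}
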